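\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ga}{\gamma}
\newcommand{\rp}{\mathbb{R}\mathrm{P}^2}

\begin{document}

\title{Biseparations and the surface of a partial dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Moffatt says that the Euler genus of a partial dual $G^A$ is the sum of the Euler genera of the subgraphs induced by $A$ and by its complement exactly when $G$ is assembled from the components of these subgraphs by $1$-sums. We prove this directly from the definition of a partial dual. Grouping one set of discs in two ways shows that the surface of $G^A$ consists of the surfaces of the components, joined by a tube at each shared vertex. Thus $1$-sums become connected sums, and every further shared vertex becomes a handle. Both directions of the theorem, its orientability statement, and the characterizations of plane and projective plane partial duals are all read off from this description.
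\end{abstract}

\keywords{$1$-sum, biseparation, connected sum, Euler genus, partial dual, ribbon graph.}
\subjclass[2020]{Primary: 05C10. Secondary: 05C75.}

\maketitle

\section{Introduction}

A cellularly embedded graph and its geometric dual lie in the same surface. Chmutov \cite{Ch} showed that one can also dualize an embedded graph $G$ along just a set $A$ of its edges. The resulting \emph{partial dual} $G^A$ usually lies in a different surface, which raises the following question.
\begin{itemize}
\item How is the surface of $G^A$ determined by the way that $A$ sits in $G$?
\end{itemize}

Moffatt \cite{Mo13} related this question to separability. Informally, $A$ defines a \emph{biseparation} if $G$ can be built up from the components of the subgraphs induced by $A$ and by its complement $A^c$, with each new component attached at a single vertex. His main theorem (Theorem~\ref{t.main} below) states that this happens precisely when the Euler genus of $G^A$ is the sum of those of the two subgraphs. He went on to characterize the sets $A$ for which $G^A$ lies in the sphere or in the real projective plane (Theorem~\ref{t.low}); the case of the sphere is from \cite{Mo12}. The proof in \cite{Mo13} first treats two connected subgraphs, and then uses one induction for each direction of the theorem. The low genus characterizations take three further embedding arguments.

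The shortest earlier route that we know is by counting. Gross, Mansour and Tucker \cite{GMT} gave a concise proof of a formula for the Euler characteristic of $G^A$. For a connected $G=(V,E)$ it is equivalent to
\begin{equation}\label{e.count}
\ga(G^A)=\ga(G-A^c)+\ga(G-A)+2\bigl(|V|+1-k(G-A^c)-k(G-A)\bigr),
\end{equation}
where $\ga$ is the Euler genus and $k$ the number of components. Chun, Hall, Merino, Moffatt and Noble \cite[Theorem~2.1]{CHMMN} proved the corresponding formula for delta-matroids and deduced the analogue of Theorem~\ref{t.low}. Liu and Chen \cite[Section~2]{LC} carry out the count for hypermaps. In the count one finds the numbers of vertices, faces and components of $G^A$, using properties of partial duality such as $(G^A)^*=G^{A^c}$, and compares Euler's formula for three ribbon graphs. Two more arguments are then needed to reach Theorem~\ref{t.main}. One identifies biseparations with the vanishing of the last term of \eqref{e.count}. The other deals with orientability, which the Euler characteristic does not determine.

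Here all of these steps are replaced by a description of the surface itself, whose proof consists of moving a bracket in a union of discs (Equation~\eqref{e.bracket}). We use nothing about partial duals beyond their definition. There is no induction and no counting of faces, biseparations are used just as they are defined, and orientability needs no argument of its own. The only facts we quote are the effects of a connected sum and of a handle on a closed surface.

The description has two close predecessors. For two connected subgraphs, the idea of joining their surfaces at the shared vertices is Moffatt's \cite[proof of Lemma~3.6]{Mo13}. The decomposition of the surface of $G^A$ into discs is that of Ellingham and Zha \cite[Proposition~2.2]{EZ}, and is akin to Turaev's surface for a pair of dual states of a link diagram (see \cite{DFKLS}). Our contribution is the observation that these two constructions are the same discs, grouped differently. This verifies the first construction immediately, and for arbitrary subgraphs, which is why the inductions disappear. Neither result is assumed below.

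Section~\ref{s2} fixes terminology, Section~\ref{s3} proves the main theorem, and Section~\ref{s4} treats low genus.

\section{Ribbon graphs, surfaces and partial duals}\label{s2}

This section recalls standard notions. All surfaces are compact and piecewise linear, and they may be disconnected.

\subsection{Ribbon graphs}
A \emph{ribbon graph} $G=(V,E)$ is a surface with boundary formed from a set $V$ of disjoint discs, the \emph{vertices}, and a set $E$ of disjoint discs, the \emph{edges}. Each edge is attached to the boundaries of the vertices along two disjoint arcs, its \emph{ends}. The other two arcs of its boundary are its \emph{sides}. We use the same letter for a set of discs and for their union.

For $A\subseteq E$ we put $A^c=E\setminus A$. We write $G-A$ for the spanning ribbon subgraph $(V,A^c)$, and $G|_A$ for the ribbon subgraph formed by $A$ and the vertices it meets. Thus $G-A^c$ and $G|_A$ differ only by isolated vertices, as do $G-A$ and $G|_{A^c}$.

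Gluing a disc, called a \emph{cap}, to each boundary component of $G$ gives a closed surface $\Sigma(G)$. This surface is connected, or orientable, exactly when $G$ is. The \emph{Euler genus} of a closed surface $\Sigma$ is $\ga(\Sigma)=2k(\Sigma)-\chi(\Sigma)$, and we set $\ga(G)=\ga(\Sigma(G))$. It is non-negative and additive over components. An isolated vertex contributes a sphere to $\Sigma(G)$, and so affects neither Euler genus nor orientability.

\subsection{Tubes}
To \emph{tube} two disjoint discs in a closed surface is to delete their interiors and identify their boundaries by a given homeomorphism. The result is again a closed surface, and there are two familiar cases.
\begin{itemize}
\item[(T1)] If the discs lie in different components, the tube forms the \emph{connected sum} of these components. Euler genus is additive under connected sum, and a connected sum is orientable if and only if both summands are.
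\item[(T2)] If the discs lie in the same component, the tube adds a (possibly twisted) \emph{handle}. The component stays connected and its Euler genus increases by $2$.
\end{itemize}
Tubes on pairwise disjoint discs can be formed in any order.

\subsection{Partial duals}

\begin{definition}[Chmutov \cite{Ch}]\label{d.pd}
Let $G=(V,E)$ be a ribbon graph and $A\subseteq E$. Let $C$ be the set of caps of $G-A^c$, glued to $G$ along the boundary of this subgraph. The \emph{partial dual} $G^A$ is the ribbon graph $C\cup E$, with vertex set $C$ and edge set $E$. The edges in $A$ meet $C$ along their sides, and those in $A^c$ meet $C$ along their ends.
\end{definition}

This wording follows \cite[Definition~1.2]{BBC}. In \cite{Ch,Mo13} the same construction is recorded by arrows. There one marks the two arcs in which each edge $e$ meets the boundary of $G-A^c$, directing them along the boundary of $e$. One then fills in the boundary circles and attaches a disc along each pair of arrows. The filling discs are the caps, and the attached disc is a copy of $e$.

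\section{Separability and the surface of a partial dual}\label{s3}

In this section we recall biseparations, and then state and prove the main theorem.

\subsection{Sums and biseparations}
Let $P$ and $Q$ be connected ribbon subgraphs of $G$, each with at least one edge. If $P\cap Q$ consists of exactly $n\geq 1$ vertices, then $P\cup Q$ is their \emph{$n$-sum}, written $P\oplus_n Q$. Repeated sums are read from left to right.

Suppose that $G$ is connected and has an edge, and let $A\subseteq E$. The components of $G|_A$ and of $G|_{A^c}$ cover $G$ and have no edges in common. As $G$ is connected, they can be listed as $H_1,\ldots,H_l$ so that each one after the first meets an earlier one. Every such list gives an expression
\begin{equation}\label{e.sum}
G=H_1\oplus_{n_2}H_2\oplus_{n_3}\cdots\oplus_{n_l}H_l,
\end{equation}
where $n_i\geq 1$ is the number of vertices that $H_i$ shares with $H_1\cup\cdots\cup H_{i-1}$. Each vertex lies either in one of the $H_i$ or in two, and in the latter case one of them comes from $G|_A$ and the other from $G|_{A^c}$.

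\begin{definition}[Moffatt \cite{Mo13}]\label{d.bi}
Let $G=(V,E)$ be a connected ribbon graph. A set $A\subseteq E$ \emph{defines a biseparation} of $G$ if $A\in\{\emptyset,E\}$, or if the expression \eqref{e.sum} can be chosen so that every $n_i$ is $1$.
\end{definition}

If $G$ has an edge and $A\in\{\emptyset,E\}$, then $l=1$ and the second condition holds vacuously. So these two sets need no separate treatment.

\subsection{The genus of a partial dual}

\begin{theorem}[{Moffatt \cite[Theorem~3.4]{Mo13}}]\label{t.main}
A set $A$ of edges of a connected ribbon graph $G$ defines a biseparation if and only if
\[ \ga(G^A)=\ga(G|_A)+\ga(G-A). \]
When it does, $G^A$ is orientable if and only if $G|_A$ and $G-A$ are both orientable.
\end{theorem}

Each vertex of $G$ appears as a disc in $\Sigma(G-A^c)$ and also as a disc in $\Sigma(G-A)$. The proof rests on tubing these two copies, using the identity map of the boundary of the vertex.

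\begin{lemma}\label{l.tube}
For any ribbon graph $G=(V,E)$ and any $A\subseteq E$, tubing the two copies of every vertex in $\Sigma(G-A^c)\sqcup\Sigma(G-A)$ gives $\Sigma(G^A)$.
\end{lemma}

\begin{proof}
Let $C$ and $D$ be the sets of caps of $G-A^c$ and $G-A$, so that
\[ \Sigma(G-A^c)=C\cup A\cup V \qquad\text{and}\qquad \Sigma(G-A)=V\cup A^c\cup D. \]
In either surface, every boundary point of a vertex also lies on an edge or a cap. Deleting the interiors of the vertices therefore leaves $C\cup A$ and $A^c\cup D$. Identifying the vertex boundaries attaches the ends of the edges in $A^c$ to $C$ just as in Definition~\ref{d.pd}. So the tubes produce the closed surface
\begin{equation}\label{e.bracket}
(C\cup A)\cup(A^c\cup D)\;=\;(C\cup A\cup A^c)\cup D\;=\;G^A\cup D .
\end{equation}
The discs in $D$ are pairwise disjoint, and their interiors form the complement of $G^A$ in this closed surface. Hence they are the caps of $G^A$, and the surface is $\Sigma(G^A)$.
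\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The theorem is trivial if $G$ has no edges. Otherwise, take any expression \eqref{e.sum}. The components of $\Sigma(G-A^c)\sqcup\Sigma(G-A)$ are $\Sigma(H_1),\ldots,\Sigma(H_l)$, together with a sphere for each vertex that lies in only one $H_i$. In Lemma~\ref{l.tube} such a sphere receives a single tube, which only replaces a disc by another disc, so we may discard it.

For each $i\geq 2$, exactly $n_i$ tubes join $\Sigma(H_i)$ to earlier surfaces in the list, and this accounts for all of the remaining tubes. First form one of them for each $i$. By (T1) this gives the connected sum of the $\Sigma(H_i)$, and by (T2) each of the others then adds a handle. Thus
\begin{equation}\label{e.surface}
\Sigma(G^A)\ \text{ is }\ \Sigma(H_1)\,\#\cdots\#\,\Sigma(H_l)\ \text{ with }\ h=\sum_{i=2}^{l}(n_i-1)\ \text{ handles added},
\end{equation}
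and so
\begin{equation}\label{e.genus}
\ga(G^A)=\ga(G|_A)+\ga(G-A)+2h.
\end{equation}

If the equality in the theorem holds, then $h=0$, so every $n_i$ is $1$ and $A$ defines a biseparation. Conversely, if $A$ defines a biseparation, choose \eqref{e.sum} with every $n_i=1$. Then $h=0$ and the equality holds. Moreover $\Sigma(G^A)$ is then the connected sum of the $\Sigma(H_i)$, which is orientable if and only if every $H_i$ is.
\end{proof}

\begin{example}\label{ex}
Let $G$ have two edges, and let $A$ consist of one of them.
\begin{enumerate}
\item Suppose that the edges are interlaced orientable loops at a single vertex, so that $\Sigma(G)$ is a torus. Then $\Sigma(G^A)$ consists of two spheres joined by one tube, and is a sphere.
\item Suppose that $G$ is a cycle of length two. Then $\Sigma(G^A)$ consists of two spheres joined by two tubes, and is a torus or a Klein bottle.
\end{enumerate}
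\end{example}

\begin{remark}
The counting formula is a by-product of the proof. If $s$ vertices lie in two of the $H_i$, then $h=s-l+1$ and $k(G-A^c)+k(G-A)=l+|V|-s$, so \eqref{e.genus} becomes \eqref{e.count}.
\end{remark}

\section{Characterizing plane and $\rp$ partial duals}\label{s4}

A connected ribbon graph is \emph{plane} if its Euler genus is $0$, and is an \emph{$\rp$ ribbon graph} if its Euler genus is $1$. In these two cases there is no room for a handle in \eqref{e.surface}, so the characterizations need no further topology.

\begin{definition}[Moffatt \cite{Mo12,Mo13}]
Suppose that $A$ defines a biseparation of $G$, and consider the components of $G|_A$ together with those of $G-A$. It is a \emph{plane-biseparation} if all of them are plane. It is an \emph{$\rp$-biseparation} if one of them is an $\rp$ ribbon graph and the rest are plane.
\end{definition}

Equivalently, $\ga(G|_A)+\ga(G-A)$ is $0$ in the first case and $1$ in the second.

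\begin{theorem}[{Moffatt \cite[Theorem~4.3]{Mo13}}]\label{t.low}
For a set $A$ of edges of a connected ribbon graph $G$:
\begin{enumerate}
\item $A$ defines a plane-biseparation exactly when $G^A$ is plane;
\item $A$ defines an $\rp$-biseparation exactly when $G^A$ is an $\rp$ ribbon graph.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. By \eqref{e.surface}, $G^A$ is connected. Let $\varepsilon\in\{0,1\}$. The terms on the right of \eqref{e.genus} are non-negative, so $\ga(G^A)=\varepsilon$ if and only if $h=0$ and $\ga(G|_A)+\ga(G-A)=\varepsilon$. By \eqref{e.genus} and Theorem~\ref{t.main}, $h=0$ if and only if $A$ defines a biseparation.
\end{proof}

\begin{remark}
Theorem~\ref{t.low} does not carry over to higher genus \cite[Remark~4.4]{Mo13}, as Example~\ref{ex}(2) illustrates. The description \eqref{e.surface} explains why: the sphere and the real projective plane are the only closed connected surfaces that cannot be obtained by adding a handle to another one. It also shows what happens next. If $\ga(G^A)\leq 3$ then $h\leq 1$, so the sums in \eqref{e.sum} are all $1$-sums, apart from at most one $2$-sum.
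\end{remark}

\end{document}
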